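# A one-variable proof of the Plancherel formula for the Berezin deformation of $L^2$ on $\mathrm O(p,q)/\mathrm O(p)\times \mathrm O(q)$

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

**0.1. Kernel representations.** Let $G=\mathrm O(p,q)$, where $1\le p\le q$, and let $K=\mathrm O(p)\times\mathrm O(q)$. The scalar unitary highest weight representations of $\mathrm U(p,q)$ depend on a parameter $\alpha$. Their restrictions $T_\alpha$ to $G$ are called *kernel representations*. Decomposing $T_\alpha$ amounts to expanding $\prod_k\cosh^{-\alpha}t_k$ in positive definite spherical functions. Neretin found this expansion [N1, Theorems 2.1, 2.2, 2.4]. For large $\alpha$ it involves only the principal series, and as $\alpha$ decreases it acquires components of smaller dimensions.

We give a short proof of his theorem. Put $y_k=\cos\pi s_k$ and $y_0=\cos\pi(\alpha-\frac{p+q}2)$. The poles that create the new components all come from one factor of the density,
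$$\prod_{k=1}^p\frac1{y_0+y_k}\prod_{1\le k<l\le p}\frac{y_l-y_k}{y_l+y_k}.$$
The rest of the integrand is skew-symmetric, and it turns out that this factor can therefore be replaced by the *chain*
$$\frac{p!}{(y_0+y_1)(y_1+y_2)\cdots(y_{p-1}+y_p)}.$$
Now only one variable has poles that move with $\alpha$, and taking a residue deletes the first link of the chain. The analytic continuation is thus reduced to one residue calculation in one variable.

**0.2. Bibliographical comments.** For large $\alpha$ and hermitian spaces, the formula was announced by Berezin and proved by Unterberger and Upmeier [UU]. For real domains see Neretin [N2], Zhang [Z1], and van Dijk and Pevzner [DP]. A derivation by Cherednik operators is in [Z2].

For small $\alpha$, the rank one case is due to van Dijk and Hille [DH]. The group $\mathrm U(p,q)$ has an easy treatment by determinants [N3], and Seppänen [Se] treated the minimal representation separately. For $\mathrm O(p,q)$ and arbitrary $\alpha$, the only earlier proof I know is [N1]; see also the overview in [MS].

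That proof deforms a $p$-dimensional contour, separates the poles by auxiliary parameters, removes the parameters by Montel's theorem, and shows that the multiple residues vanish in the limit. The procedure is then repeated for every new summand. Stokman [St] developed a related multidimensional residue calculus for Askey–Wilson measures. The chain makes these steps unnecessary. It also shortens the densities and handles the values $\alpha=1,\dots,p-1$ for $p=q$, which are excluded in [N1, Theorem 2.2].

The following ideas are borrowed.

- The general plan (large $\alpha$, continuation, positivity) is Neretin's. So are the descent from $(p,q)$ to $(p-1,q-1)$ in Section 3 and the localization in the spectral parameter in Section 5.
- Passing to a nonsymmetric integrand before moving a contour is a familiar device; see [R].
- The product $\prod(y_l-y_k)/(y_l+y_k)$ is Schur's Pfaffian, and skew-symmetrization formulas for it are classical; compare [dB]. I claim no novelty for Lemma 4.1 as an identity, but I have not seen it applied to this problem.
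- Section 5 uses the standard density argument behind uniqueness in the Bochner–Godement theorem.

**0.3. Contents.** Section 1 lists the classical facts we use, and Section 2 states the results. Section 3 treats large $\alpha$; one determinant replaces the matrix B-integral of [N1]. Section 4 contains the analytic continuation. Section 5 proves positive definiteness, without heat kernels or invariant differential operators.

No result proved in [N1] is used. The other series of groups, on which [N1, Section 6] comments, are not considered.

## 1. Preliminaries

We write
$$d=\tfrac12(q-p),\qquad \rho_k=\tfrac12(p+q)-k,\qquad \Gamma(a\pm b)=\Gamma(a+b)\Gamma(a-b),$$
and $(a)_n=a(a+1)\cdots(a+n-1)$. On $i\mathbb R$, the symbol $ds$ denotes the positive Lebesgue measure.

### A. Kernel representations

**1.1. The group.** Let $e_1,\dots,e_p,f_1,\dots,f_q$ be an orthogonal basis for the form $J$ preserved by $G$, with $J(e_j,e_j)=1$ and $J(f_j,f_j)=-1$. For $t\in\mathbb R^p$ define $a_t\in G$ by
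$$a_te_j=\cosh t_j\,e_j+\sinh t_j\,f_j,\qquad a_tf_j=\sinh t_j\,e_j+\cosh t_j\,f_j\qquad(j\le p),$$
and $a_tf_j=f_j$ for $j>p$. Let $W$ be the group of signed permutations of $p$ coordinates. The double cosets of $K$ are the sets $Ka_tK$, with $t\in\mathbb R^p/W$. In particular, $g^{-1}\in KgK$.

**1.2. The representations $T_\alpha$.** Let $A(g)$ be the upper left $p\times p$ block of $g$. The function
$$\mathcal B_\alpha(g)=|\det A(g)|^{-\alpha}$$
is $K$-biinvariant and entire in $\alpha$, and $\mathcal B_\alpha(a_t)=\prod_k\cosh^{-\alpha}t_k$.

By Berezin's theorem [B], the kernel $\det(1-z^*w)^{-\alpha}$ on complex $p\times q$ matrices of norm $<1$ is positive definite exactly when
$$\alpha\in\{0,1,\dots,p-1\}\cup(p-1,\infty).\tag{1.1}$$
For these $\alpha$, the representation $T_\alpha$ acts in the corresponding Hilbert space of holomorphic functions. The function $\Xi=1$ is a $K$-fixed vector, and
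$$\langle T_\alpha(g)\Xi,\Xi\rangle=\mathcal B_\alpha(g).$$
The vector $\Xi$ is cyclic, because a function orthogonal to its orbit vanishes at all real matrices. These properties determine $T_\alpha$, and we use no others.

### B. Spherical functions and the spherical transform

**1.3. Definitions.** Let $N$ be the unipotent subgroup corresponding to the roots $t_k\pm t_l$ ($k<l$) and $t_k$, of multiplicities $1$ and $q-p$. Write $g=na_{H(g)}k$ with $n\in N$ and $k\in K$. The Haar measure is $e^{-2\langle\rho,t\rangle}dn\,dt\,dk$, where $t=H(g)$ and $K$ has mass $1$. The spherical functions are
$$\Phi_s(g)=\int_Ke^{\langle s+\rho,H(kg)\rangle}dk,\qquad s\in\mathbb C^p.\tag{1.2}$$
For a $K$-biinvariant function $f$ we therefore have
$$\widehat f(s):=\int_Gf\,\Phi_s\,dg=\int_{\mathbb R^p}e^{\langle s,t\rangle}\mathcal Af(t)\,dt,\qquad \mathcal Af(t):=e^{-\langle\rho,t\rangle}\int_Nf(na_t)\,dn.\tag{1.3}$$
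The function $\mathcal Af$ is the *Abel transform* of $f$.

**1.4. Classical facts.** We use the following; see [H, Chapter IV].

**(S1)** $\Phi_s=\Phi_{s'}$ if and only if $s'\in Ws$.

**(S2)** $\int_K\Phi_s(gkh)\,dk=\Phi_s(g)\Phi_s(h)$.

**(S3)** If $\Phi_s$ is positive definite, then $\Phi_s(g)=\langle\pi_s(g)\xi_s,\xi_s\rangle$ for an irreducible unitary representation $\pi_s$ with a unit $K$-fixed vector $\xi_s$. Different functions give inequivalent representations.

**(S4)** (Harish-Chandra, Gindikin–Karpelevich.) Put
$$r(s)=\frac{\Gamma(d\pm s)}{\Gamma(\pm s)},\qquad \mathfrak R(s)=\prod_{k=1}^pr(s_k)\prod_{k<l}(s_k^2-s_l^2)\,\frac{\cos\pi s_l-\cos\pi s_k}{\cos\pi s_l+\cos\pi s_k}.\tag{1.4}$$
Let $f$ be $K$-biinvariant, continuous, bounded and integrable, and let $\widehat f\,\mathfrak R$ be integrable on $(i\mathbb R)^p$. Then $f=c\int_{(i\mathbb R)^p}\widehat f(s)\,\mathfrak R(s)\,\Phi_s\,ds$, with $c>0$ independent of $f$.

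The last fraction in (1.4) is the usual factor $\tan\frac\pi2(s_k+s_l)\tan\frac\pi2(s_k-s_l)$. Statements about the identity component pass to $G$ by averaging over $K$. This matters only for $p=q$, where it adds the odd sign changes to $W$.

**1.5. Elementary consequences.** By (1.2), $\Phi_s(g)$ is entire in $s$ and convex on $\mathbb R^p$. Moreover $\overline{\Phi_s}=\Phi_{\bar s}$, $|\Phi_s|\le\Phi_{\operatorname{Re}s}$ and $\Phi_{-\rho}=1$. By (S1), $\Phi_s=1$ at all points $(\pm\rho_1,\dots,\pm\rho_p)$. Convexity gives
$$|\Phi_s|\le1\quad\text{if}\quad|\operatorname{Re}s_k|\le\rho_k\ \text{ for all }k.\tag{1.5}$$

The function $r$ is even and holomorphic for $|\operatorname{Re}s|<\frac12$. On $i\mathbb R\setminus\{0\}$ it is positive and has polynomial growth. If $p=q$, then $r=1$. If $p<q$, then $r(s)=O(s^2)$ at $0$.

## 2. Formulation of results

Throughout, we put
$$x_0=\alpha-\tfrac12(p+q).$$

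**2.1. Large $\alpha$.**

**Theorem 2.1.** *There is a constant $C>0$, depending only on $p$ and $q$, such that for $\operatorname{Re}\alpha>\frac12(p+q)-1$*
$$\mathcal B_\alpha=\frac{C}{(2\pi^2)^p\,p!}\cdot\frac{2^{p\alpha}}{\prod_{k=1}^p\Gamma(\alpha-p+k)}\int_{(i\mathbb R)^p}\prod_{k=1}^p\Gamma\Bigl(\frac{1+x_0\pm s_k}2\Bigr)\,\mathfrak R(s)\,\Phi_s\,ds.\tag{2.1}$$

**2.2. Arbitrary $\alpha$.** A *ladder* of length $m\in\{0,\dots,p\}$ is a sequence $u$ of integers $0\le u_1\le\dots\le u_m$. Its *rungs* are
$$x_k=x_0+k+2u_k,\qquad k=1,\dots,m.$$
Equivalently, the differences $x_k-x_{k-1}$ are arbitrary positive odd integers. To a ladder we attach the plane
$$\Sigma_u=\{(x_1,\dots,x_m,s_{m+1},\dots,s_p):\ s_{m+1},\dots,s_p\in i\mathbb R\}$$
and the functions
$$E_u(\alpha)=C\,2^{p\alpha}\prod_{k=1}^m\Bigl[\frac4\pi(-x_k)\Gamma(d-x_k)\,(\alpha-p+k)_{2u_k}\Bigr]\prod_{k=m+1}^p\frac1{\Gamma(\alpha-p+k)},\tag{2.2}$$
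$$Y_u(\alpha;s)=\frac{D(\alpha;s)}{(p-m)!}\prod_{k>m}\frac{r(s_k)}{\cos\pi x_m+\cos\pi s_k}\prod_{m<k<l}\frac{\cos\pi s_l-\cos\pi s_k}{\cos\pi s_l+\cos\pi s_k},\qquad s\in\Sigma_u.\tag{2.3}$$
Here $D$ is the entire function
$$D(\alpha;s)=\prod_{1\le k<l\le p}(s_k^2-s_l^2)\Big/\prod_{k=1}^p\Gamma\Bigl(\frac{1-x_0\pm s_k}2\Bigr).$$
For $d=0$ we read $(-x)\Gamma(-x)$ as $\Gamma(1-x)$. Thus $E_u$ is holomorphic for $\operatorname{Re}x_m<\frac12$, and it is entire for the empty ladder.

Let $U(\alpha)$ be the finite set of ladders such that

- $m=0$ or $\operatorname{Re}x_m\le0$, and
- $E_u(\alpha)\ne0$.

Put $\varepsilon_u=\frac12$ if $m>0$ and $\operatorname{Re}x_m=0$, and $\varepsilon_u=1$ otherwise.

**Theorem 2.2.** *For all $p\le q$ and all $\alpha\in\mathbb C$,*
$$\mathcal B_\alpha=\sum_{u\in U(\alpha)}\varepsilon_uE_u(\alpha)\int_{\Sigma_u}Y_u(\alpha;s)\,\Phi_s\;ds_{m+1}\cdots ds_p.\tag{2.4}$$
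*The integrals converge absolutely, unless $\alpha$ is nonreal and $\operatorname{Re}x_0$ is a negative integer. In that case poles lie on the contour, and the integrals are the principal values specified in 4.5.*

The reflection formula gives
$$\Gamma\Bigl(\frac{1+x\pm s}2\Bigr)\Gamma\Bigl(\frac{1-x\pm s}2\Bigr)=\frac{2\pi^2}{\cos\pi x+\cos\pi s}.\tag{2.5}$$
Hence the summand with $m=0$ is the right side of (2.1).

**Remark (comparison with [N1]).** Put $w_b(s)=\Gamma(\frac12(b\pm s))$, and let $\mathfrak R_m$ be the product (1.4) in the variables $s_{m+1},\dots,s_p$. By (2.5) and telescoping in $\tau$,
$$Y_u=\frac{\mathfrak R_m(s)}{(2\pi^2)^{p-m}(p-m)!}\cdot\frac{\prod_{k>m}w_{1+x_m}(s_k)}{\prod_{k\le m}w_{1-x_{k-1}}(x_k)}\prod_{\tau=1}^m\ \prod_{k=\tau+1}^p(x_\tau^2-s_k^2)\frac{w_{1-x_\tau}(s_k)}{w_{1-x_{\tau-1}}(s_k)}.$$
Together with (2.2), this is the density (2.7)–(2.15) of [N1], with the misprints of the arXiv text corrected. They concern numerical factors (for example, $2^\alpha$ is printed for $2^{p\alpha}$, and $m!$ for $(p-m)!$) and several shifts in the arguments of $\Gamma$.

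For real $\alpha$, the weights $\frac12$ occur only when $p=q$ and $\alpha$ is an integer $\le p-1$. These terms do not appear in [N1], but they are needed. For $p=q=1$ and $\alpha=0$, such a term is the whole sum.

**2.3. Nonzero summands.**

**Proposition 2.3.** *Let $\alpha$ be real. Let $m=0$ or $x_m<0$; for $p=q$ allow also $x_m=0$.*

a) *If $\alpha>p-1$, then $E_u(\alpha)>0$.*

b) *If $\alpha=p-h$ with $h\in\{1,\dots,p\}$, then $E_u(\alpha)\ne0$ exactly when $m\ge h$ and $u_1=\dots=u_h=0$. In this case $E_u(\alpha)>0$.*

c) *If $\alpha$ is a negative integer, then $E_u(\alpha)\ne0$ exactly when $m=p$ and $2u_p\le-\alpha$.*

**Proof.** The factors $(-x_k)\Gamma(d-x_k)$ are positive, so $E_u$ is a positive multiple of
$$\prod_{k\le m}(\alpha-p+k)_{2u_k}\prod_{k>m}\Gamma(\alpha-p+k)^{-1}.$$
This gives a). In b), the second product forces $m\ge h$, and the factor $(0)_{2u_h}$ forces $u_h=0$. All factors are then positive. In c), the second product forces $m=p$, and the first is nonzero exactly when $2u_k\le p-k-\alpha$ for all $k$. $\boxtimes$

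**Remark.** For $\alpha=0$ the sum (2.4) is a single multiple of $\Phi_{-\rho}=1$. This determines the constant:
$$C^{-1}=\Bigl(\frac4\pi\Bigr)^p\prod_{k=1}^p\frac{\rho_k\,\Gamma(q-k)}{\Gamma(\frac{k+1}2)\Gamma(\frac{p+q-k+1}2)}\prod_{k<l}(\rho_k^2-\rho_l^2),$$
where $\rho_p\Gamma(q-p)$ means $\frac12(q-p)!$.

**2.4. The Plancherel formula.** Let $X$ be the image in $\mathbb C^p/W$ of the union of the planes $\Sigma_u$, $u\in U(\alpha)$. Let $\nu_\alpha$ be the image of the measure $\sum_u\varepsilon_uE_uY_u\,ds_{m+1}\cdots ds_p$.

**Theorem 2.4.** *Let $\alpha$ satisfy (1.1). Then $\nu_\alpha$ is a probability measure with support $X$, and:*

a) *$\Phi_s$ is positive definite for every $s\in X$;*

b) *there is a unitary equivalence $T_\alpha\simeq\int_X^\oplus\pi_s\,d\nu_\alpha(s)$ taking $\Xi$ to the field $(\xi_s)$.*

## 3. The Abel transform of $\mathcal B_\alpha$

**3.1. Integration over $N$.** Put $\beta=\alpha-\rho_1=1+x_0$. In this section, "const" denotes positive constants depending only on $p$ and $q$.

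**Lemma 3.1.** *For $\beta>0$,*
$$\mathcal A\mathcal B_\alpha(t)=\mathrm{const}\cdot\prod_{k=1}^p\frac{\Gamma(\beta)}{\Gamma(\alpha-k+1)}\cosh^{-\beta}t_k.$$

**Proof.** Let $V'$ be the orthogonal complement of $e_1,f_1$. It has dimension $2\rho_1$. Primes will refer to its isometry group $G'=\mathrm O(p-1,q-1)$. Put $v=e_1+f_1$, and for $b\in V'$ define
$$n_b\,y=y+J(y,v)\,b-\Bigl(J(y,b)+\tfrac12J(b,b)J(y,v)\Bigr)v.$$
Each element of $N$ is uniquely $n_bn'$ with $n'\in N'$, and $dn=db\,dn'$.

Write $b=\sum_{j\ge2}\xi_je_j+\sum_{j\ge2}\eta_jf_j$. Applying $n_ba_t$ to $e_1,\dots,e_p$, we find
$$A(n_ba_t)=\begin{pmatrix}\cosh t_1-\frac12e^{-t_1}(|\xi|^2-|\eta|^2)&(\eta_j\sinh t_j-\xi_j\cosh t_j)_{j}\\ (e^{-t_1}\xi_i)_{i}&\operatorname{diag}(\cosh t_j)\end{pmatrix},$$
where $2\le i,j\le p$. Hence
$$\det A(n_ba_t)=\Bigl(\cosh t_1+\tfrac12e^{-t_1}Q(b)\Bigr)\prod_{j=2}^p\cosh t_j,\qquad Q(b)=|\xi|^2+|\eta|^2-2\sum_{j=2}^p\xi_j\eta_j\tanh t_j.$$
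The form $Q$ is positive definite, with determinant $\prod_{j\ge2}\cosh^{-2}t_j$. Since
$$\int_{\mathbb R^{2\rho_1}}(c+|b|^2)^{-\alpha}db=\pi^{\rho_1}\frac{\Gamma(\beta)}{\Gamma(\alpha)}\,c^{-\beta}\qquad(c>0),$$
we obtain, for $h=a_{(0,t_2,\dots,t_p)}$,
$$e^{-\rho_1t_1}\int_{V'}\mathcal B_\alpha(n_b\,a_{(t_1,0,\dots,0)}\,h)\,db=(2\pi)^{\rho_1}\frac{\Gamma(\beta)}{\Gamma(\alpha)}\cosh^{-\beta}t_1\cdot\mathcal B'_{\alpha-1}(h).\tag{3.1}$$
Both sides are $K'$-biinvariant in $h$, because $kn_bk^{-1}=n_{kb}$ for $k\in K'$. So (3.1) holds for all $h\in G'$.

Now take $h=n'a_{(0,t_2,\dots,t_p)}$ and integrate over $N'$. We have $\rho'=(\rho_2,\dots,\rho_p)$, and $\beta$ is unchanged when $(p,q,\alpha)$ is replaced by $(p-1,q-1,\alpha-1)$. The lemma follows by induction on $p$. For $p=1$ it is (3.1) itself, with $\mathcal B'=1$. $\boxtimes$

**3.2. Proof of Theorem 2.1.** Let $\beta>\rho_1$. By Lemma 3.1 and (1.3) with $s=-\rho$, the function $\mathcal B_\alpha$ is integrable. Euler's beta integral
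$$\int_{\mathbb R}e^{st}\cosh^{-\beta}t\,dt=\frac{2^{\beta-1}}{\Gamma(\beta)}\,\Gamma\Bigl(\frac{\beta\pm s}2\Bigr)$$
gives
$$\widehat{\mathcal B}_\alpha(s)=\mathrm{const}\cdot2^{p\alpha}\prod_{k=1}^p\frac{\Gamma(\frac12(\beta\pm s_k))}{\Gamma(\alpha-p+k)}.$$
By Stirling's formula, the right side decreases exponentially on $(i\mathbb R)^p$, locally uniformly in $\operatorname{Re}\beta>0$. Thus (S4) gives (2.1) for $\beta>\rho_1$. Both sides of (2.1) are holomorphic for $\operatorname{Re}\beta>0$, so it holds in this half-plane. $\boxtimes$

## 4. Analytic continuation

**4.1. The chain identity.**

**Lemma 4.1.**
$$\prod_{k=1}^n\frac1{y_0+y_k}\prod_{1\le k<l\le n}\frac{y_l-y_k}{y_l+y_k}=\sum_{\sigma\in S_n}\frac{\operatorname{sgn}\sigma}{(y_0+y_{\sigma(1)})(y_{\sigma(1)}+y_{\sigma(2)})\cdots(y_{\sigma(n-1)}+y_{\sigma(n)})}.$$

**Proof.** Denote the left side by $P_n(y_0;y_1,\dots,y_n)$, with $P_0=1$. For $n\ge1$ and generic $y_1,\dots,y_n$, it is a rational function of $y_0$ that has simple poles and vanishes at infinity. In the residue at $y_0=-y_1$ the factors $y_l-y_1$ cancel, leaving $P_{n-1}(y_1;y_2,\dots,y_n)$. Skew-symmetry gives the other residues, so
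$$P_n(y_0;y_1,\dots,y_n)=\sum_{j=1}^n\frac{(-1)^{j-1}}{y_0+y_j}\,P_{n-1}(y_j;y_1,\dots,y_{j-1},y_{j+1},\dots,y_n).$$
The right side of the lemma satisfies the same recursion: group its terms by $j=\sigma(1)$. $\boxtimes$

**4.2. Chain integrals.** Fix $g\in G$ and put $s_0=x_0$. For $0\le m\le p$ define
$$F_m(\alpha;s_1,\dots,s_m)=\int_{(i\mathbb R)^{p-m}}D(\alpha;s)\,\Phi_s(g)\prod_{k=m+1}^p\frac{r(s_k)\,ds_k}{\cos\pi s_{k-1}+\cos\pi s_k}.\tag{4.1}$$
For a ladder $u$ put
$$I_u(\alpha)=E_u(\alpha)\,F_m(\alpha;x_1,\dots,x_m).$$
The function $D\Phi_s$ is skew-symmetric in $s$. Average (4.1) over the permutations of $s_{m+1},\dots,s_p$ and apply Lemma 4.1. Whenever (4.1) converges absolutely, this gives
$$I_u(\alpha)=E_u(\alpha)\int_{\Sigma_u}Y_u(\alpha;s)\,\Phi_s(g)\,ds_{m+1}\cdots ds_p,$$
and this integral converges absolutely too. So it suffices to prove Theorem 2.2 with the summands written as $\varepsilon_uI_u$.

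We now check convergence. Let $\alpha,s_1,\dots,s_m$ range over a compact set. Stirling's formula, 1.5 and the inequality $\pi/2<2$ give
$$D(\alpha;s)\,\Phi_s(g)\prod_{k>m}r(s_k)=O\Bigl(\prod_{k>m}e^{2|s_k|}\Bigr).$$
For $k\ge m+2$, the $k$-th denominator in (4.1) is at least $\frac12e^{\pi|s_k|}$. The first denominator can vanish only if $\operatorname{Re}s_m$ is an odd integer. Away from these lines, its modulus is at least a positive multiple of $e^{\pi|s_{m+1}|}$, locally uniformly in $s_m$. We obtain two facts.

**(A)** $F_m$ is holomorphic wherever $\operatorname{Re}s_m$ is not an odd integer, and $F_p$ is entire.

**(B)** For $m<p$, the function $f(s)=r(s)F_{m+1}(\alpha;s_1,\dots,s_m,s)$ is even in $s$. It is holomorphic in all its variables for $|\operatorname{Re}s|<\frac12$. On $i\mathbb R$ it is $O(e^{2|s|})$, locally uniformly in the other variables. Finally,
$$F_m=\int_{i\mathbb R}\frac{f(s)\,ds}{\cos\pi s_m+\cos\pi s}.$$

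**4.3. The residue calculation.**

**Lemma 4.2.** *Let $f(z,s)$ be holomorphic for $z\in\mathbb C$ and $|\operatorname{Re}s|<\frac12$, and even in $s$. Suppose that it is $O(e^{2|s|})$ on $i\mathbb R$, locally uniformly in $z$. Put*
$$L(z)=\int_{i\mathbb R}\frac{f(z,s)\,ds}{\cos\pi s-\cos\pi z}.$$
*Then $L$ continues holomorphically from the side $\operatorname{Re}z>0$ to a neighborhood of any point $z_0\in i\mathbb R\setminus\{0\}$. The continuation equals*
$$L(z)+\frac{4f(z,z)}{\sin\pi z}\quad\text{for }\operatorname{Re}z<0,\qquad\quad \mathrm{p.v.}\,L(z)+\frac{2f(z,z)}{\sin\pi z}\quad\text{for }\operatorname{Re}z=0.$$

**Proof.** For $z$ near $z_0$, the only poles near the contour are $s=\pm z$. Their residues are $\mp f(z,z)/(\pi\sin\pi z)$. Bend the contour to the left near $z_0$ and to the right near $-z_0$. The new integral is holomorphic near $z_0$ and equals $L(z)$ for $\operatorname{Re}z>0$.

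Our measure $ds$ is $1/i$ times the complex differential. So for $\operatorname{Re}z<0$, straightening the contour adds
$$2\pi\bigl(\operatorname{Res}_{s=-z}-\operatorname{Res}_{s=z}\bigr)=\frac{4f(z,z)}{\sin\pi z}.$$
For $\operatorname{Re}z=0$ we get the principal value and half of this term. $\boxtimes$

**4.4. Proof of Theorem 2.2 in the open strips.** For $\operatorname{Re}x_0>-1$ the statement is Theorem 2.1. Define the *height* of a ladder by $|u|=x_m-x_0$, so that the empty ladder has height $0$. We prove by induction on $n\ge0$ that
$$\mathcal B_\alpha(g)=\sum_{|u|\le n}I_u(\alpha)\qquad\text{in the strip}\quad\Pi_n:\ -n-1<\operatorname{Re}x_0<-n.\tag{4.2}$$
This is (2.4) for $\alpha\in\Pi_n$. By (A), both sides are holomorphic in $\Pi_n$. The case $n=0$ is contained in Theorem 2.1.

Let $n\ge1$ and put $z=x_0+n$. The strips $\Pi_{n-1}$ and $\Pi_n$ lie to the right and to the left of the line $\operatorname{Re}z=0$. Call a ladder of height $|u|<n$ *critical* if $m<p$ and the integer $z-x_m=n-|u|$ is odd. These are exactly the ladders to which the rung $x_{m+1}=z$ can be appended. Denote the resulting ladder by $u^+$. Then $u\mapsto u^+$ is a bijection from the critical ladders onto the ladders of height $n$.

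By (A), the terms $I_u$ with $|u|\le n$ and $u$ not critical are holomorphic near the line. For critical $u$ we have $\cos\pi x_m=-\cos\pi z$, so (B) gives
$$I_u(\alpha)=E_u(\alpha)\int_{i\mathbb R}\frac{f_u(z,s)\,ds}{\cos\pi s-\cos\pi z},\qquad f_u(z,s)=r(s)\,F_{m+1}(\alpha;x_1,\dots,x_m,s).\tag{4.3}$$

Since $d+z=(\alpha-p+m+1)+2u_{m+1}$, formula (2.2) and the reflection formula give
$$\frac{E_{u^+}}{E_u}=\frac4\pi(-z)\,\Gamma(d-z)\Gamma(d+z)=\frac{4\,r(z)}{\sin\pi z}.$$
Therefore
$$E_u(\alpha)\,\frac{4f_u(z,z)}{\sin\pi z}=I_{u^+}(\alpha).\tag{4.4}$$
By Lemma 4.2, each critical term $I_u$ continues across the line to $I_u+I_{u^+}$. Hence the sum over $|u|\le n-1$ continues to the sum over $|u|\le n$. Since $\mathcal B_\alpha(g)$ is entire in $\alpha$, this proves (4.2).

**4.5. Proof of Theorem 2.2 on the separating lines.** We keep the notation of 4.4 and let $\operatorname{Re}z=0$.

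a) *Let $z\ne0$.* By Lemma 4.2 and (4.4), each critical term continues to $\mathrm{p.v.}\,I_u+\frac12I_{u^+}$, where the principal value is taken in (4.3). This is (2.4).

b) *Let $z=0$ and $p<q$.* Let $z$ tend to $0$ through positive values in the formula for $\Pi_{n-1}$. In (4.3) the denominator is at least $\cosh\pi|s|-1$. The numerator is $O(s^2)$ near $s=0$, because of the factor $r(s)$. By dominated convergence, the formula remains true at $z=0$, with absolutely convergent integrals. It coincides with (2.4), because $E_{u^+}$ contains the vanishing factor $z\,\Gamma(d-z)$.

c) *Let $z=0$ and $p=q$.* Average the formulas (4.2) at $z=\delta$ and $z=-\delta$, and let $\delta\downarrow0$. The noncritical terms of height $<n$ tend to their values at $z=0$. The terms of height $n$ occur on one side only, so they acquire the weight $\frac12$.

Let $u$ be critical. Then $E_u$ contains the factor $1/\Gamma(z-n+m+1)$, which vanishes at $z=0$ because $m\le|u|<n$. So $u\notin U(\alpha)$, and we must show that its contribution tends to $0$.

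The function $h(z,s)=E_uf_u(z,s)$ is holomorphic in $z$ and vanishes at $z=0$. By (B) and Cauchy's estimates,
$$h(\delta,s)+h(-\delta,s)=O(\delta^2e^{2|s|}).$$
For small $\delta$, the common denominator $\cos\pi s-\cos\pi\delta$ is at least $|s|^2+\delta^2$, and it grows like $e^{\pi|s|}$. The contribution of $u$ is therefore $O(\delta^2\cdot\delta^{-1})$, which tends to $0$.

This completes the proof of Theorem 2.2. $\boxtimes$

## 5. Positive definiteness of spherical functions

In this section $\alpha$ satisfies (1.1).

**5.1. The measure $\nu_\alpha$.** Let $u\in U(\alpha)$. By Proposition 2.3, $E_u(\alpha)>0$. We check that $Y_u>0$ almost everywhere on $\Sigma_u$.

- If $m>0$, then $x_0<x_1<\dots<x_m\le0$. So for $k\le m$ we have $1-x_0\pm x_k>0$, and $x_k^2-s_l^2>0$ almost everywhere for $l>k$.
- For $k>m$, the two gamma factors of $D$ are complex conjugates. Also $r(s_k)$ and $\cos\pi x_m+\cos\pi s_k$ are positive for $s_k\ne0$.
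- For $m<k<l$, the numbers $s_k^2-s_l^2$ and $\cos\pi s_l-\cos\pi s_k$ have the same sign.

Thus $\nu_\alpha$ is a positive measure with support $X$. Evaluating (2.4) at the identity shows that its mass is $1$.

For $s\in\Sigma_u$ we have $\bar s\in Ws$, so $\Phi_s$ is real. Moreover $x_k=\alpha-\rho_k+2u_k$ lies in $[-\rho_k,0]$, so $|\Phi_s|\le1$ by (1.5).

**5.2. A density lemma.** Let $\mathcal H$ be the convolution algebra of real, continuous, compactly supported $K$-biinvariant functions on $G$. Let $C_0(X)$ be the space of real continuous functions on $X$ that vanish at infinity.

**Lemma 5.1.** *The functions $\widehat f$, $f\in\mathcal H$, are uniformly dense in $C_0(X)$.*

**Proof.** These functions are real on $X$ by 5.1. They vanish at infinity on each of the finitely many planes $\Sigma_u$, by (1.3) and the Riemann–Lebesgue lemma. By (S2), and since $h^{-1}\in KhK$,
$$\int_Gf(h)\,\Phi_s(gh)\,dh=\int_Gf(h)\,\Phi_s(h^{-1}g)\,dh=\widehat f(s)\,\Phi_s(g).\tag{5.1}$$
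Hence $\widehat{f_1*f_2}=\widehat f_1\widehat f_2$, and the functions $\widehat f$ form an algebra. They separate the points of $X$ by (S1). They have no common zero, since $\Phi_s\ne0$. The Stone–Weierstrass theorem applies. $\boxtimes$

**5.3. Proof of Theorem 2.4.** a) Take $g_1,\dots,g_n\in G$ and $c_1,\dots,c_n\in\mathbb C$. The function
$$Z(s)=\sum_{i,j}c_i\bar c_j\,\Phi_s(g_j^{-1}g_i)$$
is real, bounded and continuous on $X$. For $f\in\mathcal H$ put $T_\alpha(f)=\int f(h)T_\alpha(h)\,dh$. Theorem 2.2 and (5.1) give
$$\int_X\widehat f(s)^2\,Z(s)\,d\nu_\alpha(s)=\Bigl\|\sum_ic_i\,T_\alpha(g_i)T_\alpha(f)\,\Xi\Bigr\|^2\ge0.$$
By Lemma 5.1, $\int\psi^2Z\,d\nu_\alpha\ge0$ for all $\psi\in C_0(X)$. Since $\nu_\alpha$ has support $X$, it follows that $Z\ge0$ on $X$. So $\Phi_s$ is positive definite for every $s\in X$.

b) By a) and (S3), we can form the direct integral of the $\pi_s$, with measurable structure generated by the fields $(\pi_s(g)\xi_s)$. By Theorem 2.2, the assignment
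$$T_\alpha(g)\,\Xi\longmapsto(\pi_s(g)\xi_s)_{s\in X}$$
preserves scalar products. Since $\Xi$ is cyclic, it extends to an isometric intertwining operator. This operator takes $T_\alpha(g)T_\alpha(f)\Xi$ to the field $(\widehat f(s)\pi_s(g)\xi_s)$.

Let a field $(\eta_s)$ be orthogonal to the image. By Lemma 5.1, for each $g$ we have $\langle\eta_s,\pi_s(g)\xi_s\rangle=0$ for almost all $s$. Letting $g$ run over a countable dense subset of $G$, we get $\eta_s=0$ almost everywhere. Hence the operator is unitary. $\boxtimes$
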